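\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\title{Well-spaced cycles and tropical realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the realizability theorems of Lam, Ng, and Ranganathan for balanced functions on tropical curves of genus two. Their hypothesis that the remaining critical paths be sufficiently long is removed from the first theorem and made explicit in the second. The proof rests on a criterion valid in every genus: a balanced function is realizable if, on each cycle, the distance to the non-contracted edges attains its minimum at least twice. The realization is written down directly, by an explicit formula on a plumbed family of curves. The same method treats functions with no contracted cycles and recovers Speyer's theorem for functions in genus one.
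\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Lam, Ng, and Ranganathan~\cite{LNR} found sufficient conditions for a balanced function that contracts a genus two graph to be realizable. The purpose of this paper is to prove their theorems, in a stronger form, by one elementary construction.

\subsection{The problem}
A nonzero rational function on a curve over a non-archimedean field tropicalizes to a balanced function $F\colon\Gamma\to\RR$ on a tropical curve. The functions that arise in this way are called \emph{realizable}, and the problem is to recognize them. As in~\cite{LNR}, the residue field is $\CC$, edge lengths are rational, and all vertices have genus $0$. Constant functions are realizable, so we assume throughout that $F$ is nonconstant.

\subsection{State of the art}
There is no obstruction in genus $0$~\cite{NS}, and lifting theorems for non-superabundant curves are known in every genus~\cite{CFPU}. In genus $1$ the answer is Speyer's well-spacedness condition~\cite{Sp}, extended beyond the trivalent case in~\cite{RSW}. In higher genus, Katz~\cite{Ka} gave necessary conditions, Nishinou~\cite{Ni} studied analogues of well-spacedness by logarithmic deformation theory, and Jensen and Ranganathan~\cite{JR} lifted chains of cycles by reduction to genus $1$.

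By work of Amini, Baker, Brugall\'e, and Rabinoff~\cite{ABBR1,ABBR2}, see also~\cite{UZ}, a function is realizable exactly when one can attach trees to its source and target so as to obtain a finite harmonic map with solvable local Hurwitz problems. This property is called \emph{$H$-modifiability} in~\cite{LNR}. The genus two theorems are proved there by constructing such modifications for a few basic graphs and smoothing the resulting admissible covers. The rest of $\Gamma$ is realized by an induction on trees and then attached by means of a tropical compactification of the double ramification locus. This last step is not effective.

\subsection{Main results}
Theorems~\ref{thm:A}--\ref{thm:D} are lettered to match their counterparts in~\cite{LNR}. Let $N\subset\Gamma$ be the union of the closed edges and rays on which $F$ is nonconstant.

\subsubsection{Genus two}
Suppose that $\Gamma$ is obtained by attaching trees to a \emph{core}, which is a circle or a theta graph $\Theta$, and that $F$ contracts the core. A \emph{critical path} is the path from a point of $N$ to the core, provided that $F$ is constant along it. It may have length $0$. Its endpoint on the core is its \emph{location}. We write $\ell$ for the least length of a critical path and call the critical paths of this length \emph{minimal}.

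\begin{maintheorem}\label{thm:A}
Let $F$ be a balanced function with contracted core $\Theta$. Suppose there are three minimal critical paths, one located on each edge of $\Theta$, no two of which share a segment. Then $F$ is realizable.
\end{maintheorem}

Nothing is assumed about the other critical paths. The proviso about segments is automatic when the locations are interior to the three edges. It lets us allow locations at the vertices of $\Theta$ as well, without counting one path three times, which would make the statement false by Proposition~\ref{prop:necessary}.

Two points on an edge of $\Theta$ are \emph{conjugate} if the reflection of that edge takes one to the other. The midpoint, or \emph{Weierstrass point}, is conjugate to itself.

\begin{maintheorem}\label{thm:B}
Let $F$ be a balanced function with contracted core $\Theta$. Suppose two minimal critical paths have conjugate locations on an edge $E$. Let $\delta$ be the distance along $E$ from either location to the nearer end of $E$, and let $\sigma\geq0$ be the length that the two paths share. If all other critical paths have length at least $\ell+\delta+\sigma$, then $F$ is realizable.
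\end{maintheorem}

Here $\sigma=0$ unless both locations are the Weierstrass point. For distinct locations the bound cannot be lowered, see Remark~\ref{rem:sharp}.

\subsubsection{Other genera}
The remaining two theorems are stated in~\cite{LNR} both for realizability and for the equivalent property of $H$-modifiability. The first is stated there for trivalent curves.

\begin{maintheorem}\label{thm:C}
A balanced function that contracts no cycle is realizable.
\end{maintheorem}

\begin{maintheorem}[Speyer]\label{thm:D}
Let $\Gamma$ be trivalent of genus $1$, and let $F$ be a balanced function contracting the cycle. Then $F$ is realizable if and only if there are at least two minimal critical paths.
\end{maintheorem}

Apart from the cases in which locations coincide, all of these existence statements are instances of the following one, which we have not seen in the literature. A \emph{cycle} is an embedded circle.

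\begin{maintheorem}\label{thm:E}
Let $F$ be a balanced function on a tropical curve of any genus. If the function $\rho=\dist(-,N)$ attains its minimum on each cycle at two or more points, then $F$ is realizable.
\end{maintheorem}

Thus conjugate points enter Theorem~\ref{thm:B} through Speyer's condition for the cycle formed by the \emph{other} two edges of $\Theta$.

\subsection{Outlook and techniques}
We replace a modification by a single function on $\Gamma$, which records how far each point is mapped from the line joining $0$ and $\infty$ in the Berkovich projective line. We call it a \emph{depth function}; usually $\rho$ will do. Given a suitable depth function, we label the components of its superlevel sets by complex numbers and use the labels as the coefficients of a polynomial in the uniformizer. This gives local formulas that agree exactly on the necks of a plumbed family. No trees are attached and no moduli space appears. The only outside input to the existence proofs is that a projective analytic family over a disc is algebraic. We do not discuss maps to $\RR^r$, for which see~\cite[Section~5]{LNR}.

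Several ingredients come from earlier work. Katz~\cite{Ka} derives his obstructions from the order of vanishing of $df/f$. Depth functions are modeled on his function, and our necessity argument is a version of his. Gluing maps along annuli in monomial coordinates underlies the lifting theorems of~\cite{ABBR1}, and plumbing in adapted coordinates is used for differentials in~\cite{BCGGM}. Benirschke~\cite{Be} describes the closure of the double ramification locus by rational functions on a level graph, with matching conditions on their values that are akin to our labels. Finally, the doubling in Section~\ref{sec:doubling} is a form of the slope adjustment trick of~\cite{LNR}.

Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:two}, using only Sections~\ref{sec:depth} and~\ref{sec:cycles}.

\section{Depth functions and plumbing}\label{sec:depth}

\subsection{Tropical curves and realizations}
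A \emph{tropical curve} is a connected finite metric graph with finitely many rays. The length of an edge $e$ is written $|e|$. A \emph{flag} at a point is an outgoing tangent direction. Piecewise linear functions are continuous, with integer slopes, finitely many break points, all rational, and rational values at the vertices. Such a function is \emph{balanced} if its slopes along the flags at each point sum to $0$.

A \emph{realization} of $F$ consists of a projective nodal curve over some $\CC[[t^{1/n}]]$ with smooth generic fiber, disjoint marked sections in its smooth locus, and a rational function $f$, such that:
\begin{enumerate}[(i)]
\item the special fiber has rational components $C_v$, and its dual graph is a subdivision of $\Gamma$, with the sections corresponding to the rays;
\item the node corresponding to an edge $e$ has local equation $xy=t^{|e|}$;
\item $t^{-F(v)}f$ is a unit at the generic point of $C_v$;
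\item on the generic fiber, the order of $f$ at each marked point is the slope of $F$ along the corresponding ray, and $f$ has no other zeros or poles.
\end{enumerate}
This says that $F$ is the tropicalization of $f$, in the sense of~\cite[Section~1.4]{LNR}.

\subsection{Depth functions}
Let $\phi\colon\Gamma\to\RR_{\geq0}$ be a piecewise linear function that vanishes exactly on $N$ and has nonzero slopes outside $N$. A flag is \emph{ascending} or \emph{descending} if the slope of $\phi$ along it is positive or negative. Two ascending flags at $v$ are \emph{linked} if they point into the same connected component of $\{\phi>\phi(v)\}$. This is an equivalence relation.

Define the \emph{degree} $d(v)$ to be the sum of the absolute values of the negative slopes at $v$, taken for $F$ if $v\in N$ and for $\phi$ if $v\notin N$.

\begin{definition}
The function $\phi$ is a \emph{depth function} if, for every point $v$ and every class $I$ of linked flags at $v$,
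\begin{equation}\label{eq:capacity}
\sum_{e\in I}(\text{slope of $\phi$ along $e$})\leq d(v).
\end{equation}
It is \emph{simple} if all ascending flags have slope $1$, with at most one exception at each point outside $N$.
\end{definition}

For a depth function we have $d(v)\geq1$ everywhere. On $N$ this follows from balancing. A point outside $N$ has a descending flag, since otherwise \eqref{eq:capacity} would fail.

\subsection{Local models}
Fix a simple depth function $\phi$ and put $\psi=F+\phi$. Along each flag $e$ exactly one of $F$ and $\phi$ varies, so the slope $m_e$ of $\psi$ along $e$ is nonzero.

\begin{lemma}\label{lem:local}
Suppose each ascending flag $e$ at $v$ has a label $a_e\in\CC^\times$, and that two labels are equal exactly when the flags are linked. Put $a_e=0$ for the other flags. Then there are a rational function $h$ on $\PP^1_\CC$ and distinct points $p_e$, one for each flag at $v$, with
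\[
\ord_{p_e}(h-a_e)=m_e.
\]
Moreover, $h$ has no poles away from these points, and if $v\in N$ it has no zeros away from them.
\end{lemma}

\begin{proof}
Choose distinct points $p_e\in\CC$ for the flags that are not ascending, and set
\[
h=a+b\,P(z)\prod_{e\text{ not ascending}}(z-p_e)^{m_e},\qquad b\in\CC^\times.
\]
If $v\in N$, take $a=0$ and $P=1$. If $v\notin N$, take $P$ to be a polynomial of degree $d(v)$ that is nonzero at the chosen points. If there is an ascending flag $e_0$ of slope greater than $1$, take $a=a_{e_0}$, and let $P$ have one root of multiplicity $m_{e_0}$ and all other roots simple. Otherwise take $a=0$.

In each case $h-a$ has neither a zero nor a pole at $\infty$, and $h$ has degree $d(v)$. For all but finitely many $b$, no nonzero label other than $a$ is a critical value of $h$, so each such label has $d(v)$ unramified preimages. If $e_0$ exists, then $a$ has one preimage of multiplicity $m_{e_0}$ and $d(v)-m_{e_0}$ unramified ones. By \eqref{eq:capacity}, the fiber over each label has enough points for the flags carrying that label.
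\end{proof}

\subsection{The construction}
The next theorem is the source of all the realizations in this paper.

\begin{theorem}\label{thm:plumbing}
A balanced function that admits a simple depth function is realizable.
\end{theorem}

\begin{proof}
Subdivide $\Gamma$ so that $\phi$ is linear on edges and rays. Let $\Lambda$ be the set of values of $\phi$ at the vertices; it contains $0$. Subdivide again at the finitely many points outside $N$ where $\phi$ takes a value in $\Lambda$. Multiplying the metric, $F$, and $\phi$ by a common integer amounts to taking a root of $t$, so we may assume that all edge lengths and all values at vertices are integers.

\smallskip
\noindent{\sc I. Labels.}
For each $\lambda\in\Lambda$, label the components of $\{\phi>\lambda\}$ by distinct nonzero complex numbers. Write $a_\lambda(q)$ for the label of the component containing a point $q$, and define the Laurent polynomial
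\[
c(q)=t^{F(q)}\sum_{\lambda\in\Lambda,\ \lambda<\phi(q)}a_\lambda(q)\,t^\lambda .
\]
It is $0$ for $q\in N$. On the interior of a contracted edge or ray, $\phi$ avoids $\Lambda$, so $c(q)$ does not depend on $q$. Hence $c$ has a well-defined value $c(e)$ on the interior of the edge or ray of any flag $e$.

For an ascending flag $e$ at a vertex $v$, let $a_e$ be the label of the component of $\{\phi>\phi(v)\}$ into which it points. Put $a_e=0$ for the other flags. On leaving $v$ along $e$, the terms with $\lambda<\phi(v)$ are unchanged, and a term with $\lambda=\phi(v)$ appears precisely when $e$ is ascending. Thus
\begin{equation}\label{eq:labels}
c(e)=c(v)+a_e\,t^{\psi(v)}.
\end{equation}
Lemma~\ref{lem:local} gives a function $h_v$ and points $p_e$ on $C_v=\PP^1$. Taking an $m_e$-th root of $h_v-a_e$, we obtain a holomorphic coordinate $x_e$ centered at $p_e$ in which
\begin{equation}\label{eq:normal}
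h_v=a_e+x_e^{m_e}.
\end{equation}

\smallskip
\noindent{\sc II. The curve.}
Choose $0<\varepsilon<1$, less than the modulus of every label, such that the $x_e$ are coordinates on disjoint closed discs $\{|x_e|\leq\varepsilon\}$. Let $\Delta$ be a disc about $t=0$ of radius less than $\varepsilon^2/4$. For each vertex $v$, let $U_v$ be the product of $\Delta$ with the complement in $C_v$ of the discs $\{|x_e|\leq\varepsilon/2\}$ belonging to bounded edges. For each bounded edge, with flags $e$ at $v$ and $e'$ at $w$, form the neck
\[
W_e=\{(x_e,x_{e'},t)\ :\ |x_e|,|x_{e'}|<\varepsilon,\ \ t\in\Delta,\ \ x_ex_{e'}=t^{|e|}\}.
\]
Glue it to $U_v$ along $\varepsilon/2<|x_e|<\varepsilon$ and to $U_w$ along $\varepsilon/2<|x_{e'}|<\varepsilon$. This is the usual plumbing construction~\cite[Chapter~XI]{ACG}. It gives a proper family of nodal curves $\mathcal C\to\Delta$, smooth over $t\neq0$. Marked by the constant sections $p_e$ belonging to rays, it satisfies (i) and (ii).

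\smallskip
\noindent{\sc III. The function.}
Define
\[
f=c(v)+t^{\psi(v)}h_v\quad\text{on }U_v,
\qquad\qquad
f=c(e)+t^{\psi(v)}x_e^{m_e}\quad\text{on }W_e.
\]
These agree on the overlap by \eqref{eq:labels} and \eqref{eq:normal}. The second formula is the same from both ends of the edge, because $c(e)=c(e')$ and
\[
t^{\psi(v)}x_e^{m_e}=t^{\psi(v)+m_e|e|}\,x_{e'}^{-m_e}=t^{\psi(w)}x_{e'}^{m_{e'}}.
\]
So $f$ is a meromorphic function on $\mathcal C$. We read off its zeros and poles chart by chart.
\begin{itemize}
\item If $v\in N$, then $f=t^{F(v)}h_v$ on $U_v$. The zeros and poles of $h_v$ there are the markings of the non-contracted rays, with the required orders.
\item If $v\notin N$, then $h_v$ is bounded on $U_v$. Indeed, its poles belong to descending flags, and no ray is descending since $\phi\geq0$. Hence $t^{-F(v)}f=a_0(v)+O(t)$ uniformly on $U_v$.
\item On the neck of a non-contracted edge, $f=t^{F(v)}x_e^{m_e}$ is a unit where $t\neq0$.
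\item On the neck of a contracted edge ascending from $v$ to $w$, the function $t^{-F(v)}f$ differs from $a_0(w)$ by at most $\varepsilon+O(|t|)$.
\end{itemize}
After shrinking $\Delta$, conditions (iii) and (iv) follow.

It remains to see that these objects are algebraic. A sum of sections, one through each $C_v$, is relatively ample, so after shrinking $\Delta$ the family embeds in some $\PP^k\times\Delta$. By the relative form of Chow's theorem~\cite[Chapter~4]{Fi}, a closed analytic subspace of the product of a projective space with $\Delta$ is cut out near $t=0$ by homogeneous polynomials with coefficients in the ring $\CC\{t\}$ of convergent series. Apply this to $\mathcal C$, the sections, and the graph of $f$, and extend scalars to $\CC[[t]]$.
\end{proof}

\section{Well-spaced cycles}\label{sec:cycles}

\subsection{The distance function}
The inequality \eqref{eq:capacity} is related to the cycles of $\Gamma$ as follows.

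\begin{lemma}\label{lem:cycle}
Two distinct linked flags at $v$ lie on a cycle on which $\phi$ attains its minimum only at $v$.
\end{lemma}

\begin{proof}
Move a short way from $v$ along each flag, and join the two resulting points by an embedded arc in $\{\phi>\phi(v)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Take $\phi=\rho$. It vanishes exactly on $N$ and has slopes $\pm1$ elsewhere. We have $d(v)\geq1$ on $N$ by balancing, and outside $N$ because a shortest path to $N$ starts with a descending flag. So \eqref{eq:capacity} holds for classes with one flag. By Lemma~\ref{lem:cycle} and the hypothesis, there are no other classes. Thus $\rho$ is a simple depth function, and Theorem~\ref{thm:plumbing} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Every cycle contains an edge of $N$, along which $\rho=0$. Apply Theorem~\ref{thm:E}.
\end{proof}

\subsection{Doubling}\label{sec:doubling}
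When two minimal paths merge before reaching the core, we allow slope $2$ after the merge. Let $\gamma$ be a path starting on $N$, and let $S\subset\gamma\smallsetminus N$ be a finite union of closed segments with rational endpoints, possibly reduced to points. Let $\rho_S$ be the distance to $N$ when lengths in $S$ are counted twice. Its slopes are measured in the original metric.

\begin{lemma}\label{lem:doubling}
Suppose $\phi=\rho_S$ increases along $\gamma$ and has at least two descending flags at the first point of each component of $S$. Then $d\geq2$ on $S$. If \eqref{eq:capacity} holds for all classes with two or more flags, then $F$ is realizable.
\end{lemma}

\begin{proof}
As for $\rho$, we have $d\geq1$ everywhere. Each point of $S$ has either two descending flags or one of slope $-2$, so $d\geq2$ on $S$. The flags pointing forward along $\gamma$ within $S$ have slope $2$, and all other ascending flags have slope $1$. So \eqref{eq:capacity} holds for classes with one flag. If it holds for the other classes, then $\rho_S$ is a simple depth function, and Theorem~\ref{thm:plumbing} applies.
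\end{proof}

\section{Genus one results}\label{sec:one}

\subsection{Necessity of well-spacedness}
The obstruction is known, see~\cite{Sp,Ka,BPR}. We include a proof in the present language, valid in any genus.

\begin{lemma}\label{lem:converse}
A realizable function admits a depth function. It can be chosen so that, at each point of $N$ with exactly two non-contracted flags, all ascending flags have slope $1$.
\end{lemma}

\begin{proof}
Take a realization $f$, pass to a complete algebraically closed field, and regard $\Gamma$ as a skeleton of the Berkovich curve. We use the standard local description of a finite morphism~\cite[Section~4]{ABBR1}. The map $f$ is piecewise linear from $\Gamma$ to the tree $\PP^{1,\mathrm{an}}$. At a rational point $v$ it acts on tangent directions by a nonconstant rational map $h_v\colon\PP^1_\CC\to\PP^1_\CC$, and its slope in each direction is the corresponding multiplicity of $h_v$.

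Let $L\subset\PP^{1,\mathrm{an}}$ be the line from $0$ to $\infty$, so that $F$ is $f$ followed by the retraction to $L$. Put $\phi(v)=\dist(f(v),L)$. Its slopes are nonzero wherever it is positive. A direction at $v$ that leaves $\Gamma$ enters an open disc on which $f$ is invertible, so its image points away from $L$. The preimages of the direction towards $\infty$ are therefore flags of $\Gamma$. If $f(v)\in L$ these flags are not contracted, so $v\in N$; conversely, non-contracted edges map into $L$. Thus $\phi^{-1}(0)=N$, and counting the same preimages gives $\deg h_v=d(v)$.

A component of $\{\phi>\phi(v)\}$ has connected image avoiding $f(v)$. Linked flags therefore lie in one fiber of $h_v$, which gives \eqref{eq:capacity}. If $v$ has exactly two non-contracted flags, then $h_v=z^s$ in a suitable coordinate, and this is unramified away from $0$ and $\infty$.
\end{proof}

\begin{proposition}\label{prop:necessary}
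Let $Z$ be a cycle disjoint from $N$. Suppose the shortest path from $N$ to $Z$ is unique and starts at a point with exactly two non-contracted flags. Then $F$ is not realizable.
\end{proposition}

\begin{proof}
Otherwise, take $\phi$ as in Lemma~\ref{lem:converse}. Following descending flags until we reach $N$ shows that $\phi\geq\rho$. Let the shortest path run from $A\in N$ to $B\in Z$. Along it, $\phi=\rho$ near $A$.

Suppose $\phi=\rho$ from $A$ up to a point $v\neq A$. By uniqueness of the path, $\rho$ increases along every flag at $v$ except the backward one, and hence so does $\phi$. Thus $d(v)=1$, and by \eqref{eq:capacity} all ascending slopes at $v$ are $1$. It follows that $\phi=\rho$ on the whole path and that $d(B)=1$. But $\phi\geq\rho>\phi(B)$ on $Z\smallsetminus\{B\}$, so the two flags of $Z$ at $B$ are linked. This contradicts \eqref{eq:capacity}.
\end{proof}

\subsection{Sufficiency of well-spacedness}
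We double as much of one minimal path as we can while keeping it minimal.

\begin{proposition}\label{prop:sufficient}
Let $\Gamma$ have genus $1$, with cycle $Z$ disjoint from $N$. If there are at least two minimal critical paths, then $F$ is realizable.
\end{proposition}

\begin{proof}
Let $\gamma_0,\dots,\gamma_n$ be the critical paths and $\ell_j$ their lengths, with $\ell_0=\ell_1=\ell$. Let $B$ be the location of $\gamma_0$. For $j\geq1$, let $Q_j$ be the point where $\gamma_j$ first meets $\gamma_0$, or $Q_j=B$ if they are disjoint.

We build $S$ while walking along $\gamma_0$ towards $B$. Let $u$ be the length placed in $S$ so far. Call $j\geq1$ \emph{tied} if $u=\ell_j-\ell$ and $Q_j$ is still strictly ahead. Place the stretch being traversed in $S$ exactly when no index is tied, and take the closure at the end. A tied index stays tied until $Q_j$ is reached. Hence $S$ is a finite union of segments, and $u\leq\ell_j-\ell$ on arrival at $Q_j$.

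After doubling $S$, the path $\gamma_0$ is therefore still a shortest path from $N$ to $Z$, and so is each $\gamma_j$ whose index was ever tied. Thus $\rho_S$ increases along these paths. The index $1$ is tied at the start. So $S$ avoids $N$, and each component of $S$ begins at the point $Q_j$ of an index that was tied until then, where $\gamma_0$ and $\gamma_j$ give two descending flags. Lemma~\ref{lem:doubling} now applies.

By Lemma~\ref{lem:cycle}, a class with two or more flags occurs only if $B$ is the unique minimum of $\rho_S$ on $Z$. The class then consists of the two flags of $Z$ at $B$, each of slope $1$, and we need $d(B)\geq2$. This holds if $B\in S$. If $B\notin S$, some index stays tied until $B$ is reached. Its path is shortest, so it ends at $B$ and gives a second descending flag there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By trivalence and balancing, the cycle is disjoint from $N$ and each critical path starts at a point with exactly two non-contracted flags. Apply Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}.
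\end{proof}

\begin{remark}[Higher valence]
For a cycle disjoint from $N$, the two propositions leave one case: a unique minimal path, starting at a point $A$ with $k\geq3$ non-contracted flags. Such functions are realizable~\cite{RSW,LNR}, and the construction shows this too. The same walk now starts doubling at once. It gives a depth function that fails to be simple only because one flag $e_0$ at $A$ has slope $2$, so we need only supply Lemma~\ref{lem:local} at $A$.

Take $h=b\prod(z-p_e)^{m_e}$ as before, with the $p_e$ real and those with $m_e>0$ to the left of the others. Then $h'/h$ vanishes in each of the $k-2$ intervals between consecutive $p_e$ whose exponents have the same sign. The form $dh/h$ has only $k-2$ zeros, so these are simple. Choose $b$ so that $h=a_{e_0}$ at one of them. No two distinct flags at $A$ are linked, and for a general choice of labels, the labels of the remaining ascending flags are not critical values of $h$.
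\end{remark}

\section{Genus two results}\label{sec:two}

Let $E_1,E_2,E_3$ be the closed edges of $\Theta$ and $V_1,V_2$ its vertices. The cycles of $\Gamma$ are the three unions $E_i\cup E_j$. A shortest path from $N$ to a point of $\Theta$ begins with a critical path. So if the critical paths have lengths $\ell_j$ and locations $B_j$, then
\begin{equation}\label{eq:rho}
\rho(q)=\min_j\bigl(\ell_j+\dist(B_j,q)\bigr)\qquad\text{for }q\in\Theta.
\end{equation}
In particular $\rho\geq\ell$ on $\Theta$, with equality at the locations of the minimal paths.

\subsection{One path on each edge}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $B_i\in E_i$ be the locations of the three paths. On the cycle $E_i\cup E_j$, the function $\rho$ attains its minimum at $B_i$ and at $B_j$. If the three locations are distinct, Theorem~\ref{thm:E} finishes the proof.

If some locations coincide, we check \eqref{eq:capacity} for $\rho$ directly. Consider a class of $k\geq2$ linked flags at $v$. By Lemma~\ref{lem:cycle}, any two of them lie on a cycle $E_i\cup E_j$ with $B_i=B_j=v$. So $v$ is a vertex of $\Theta$, and $k$ of the three paths end there. These are distinct and share no segment, so they give $k$ descending flags. Hence $k\leq d(v)$, and Theorem~\ref{thm:plumbing} applies.
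\end{proof}

\subsection{Conjugate and Weierstrass points}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let the two paths be located at $B_1,B_2\in E_1$, with $B_i$ at distance $\delta$ from $V_i$ along $E_1$. Put $Z=E_2\cup E_3$.

Suppose first that $B_1\neq B_2$, so that $\sigma=0$. On each of the two cycles containing $E_1$, the minimum of $\rho$ is attained at both $B_1$ and $B_2$. By \eqref{eq:rho} and the hypothesis, $\rho\geq\ell+\delta$ on $Z$, with equality at both $V_1$ and $V_2$. Theorem~\ref{thm:E} applies.

Now suppose that $B_1=B_2=B$ is the midpoint of $E_1$. Let $S$ be the intersection of the two paths, a segment of length $\sigma<\ell$ ending at $B$. After doubling $S$, these paths have length $\ell+\sigma$, while all other critical paths have length at least $\ell+\sigma+\delta$. So the two paths are still shortest, $\rho_S$ increases along both, and Lemma~\ref{lem:doubling} applies. By \eqref{eq:rho} for the new lengths, the minimum of $\rho_S$ on $Z$ is attained at both $V_1$ and $V_2$, and its minimum on each of the other cycles is attained at $B$. By Lemma~\ref{lem:cycle}, the only class with two or more flags consists of the two flags of $E_1$ at $B$. Each has slope $1$, and $d(B)\geq2$ because $B\in S$. Thus \eqref{eq:capacity} holds and $F$ is realizable.
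\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
Take $\Gamma$ trivalent with $B_1\neq B_2$. Suppose there is exactly one other critical path, located on $Z$, whose length is strictly between $\ell$ and $\ell+\delta$. It is the unique shortest path from $N$ to $Z$, so $F$ is not realizable by Proposition~\ref{prop:necessary}.
\end{remark}

\end{document}
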